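\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\X}{\mathop{\bigcirc}\nolimits}
\newcommand{\F}{\mathop{\Diamond}\nolimits}
\newcommand{\G}{\mathop{\Box}\nolimits}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\W}{\mathbin{\mathcal{W}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\view}{\mathit{view}}
\newcommand{\eae}{\exists^*\forall\exists^*}

\begin{document}
\title{Deciding Hyperproperties with One Universal Quantifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Hyperproperties such as noninference require that every trace of a system is matched by some other trace. In HyperLTL, they have a $\forall\exists$ prefix, for which satisfiability is undecidable. We show that satisfiability of $\eae$ formulas is decidable if temporal operators are not nested. This was previously known only for formulas without the until operator. The problem is 2EXPTIME-complete, and it is EXPSPACE-complete for $\exists^*\forall\exists$ formulas. The result completes the classification of HyperLTL by quantifier prefix and temporal depth: at positive depth, satisfiability is decidable for $\exists^*\forall^*$ prefixes and for $\eae$ prefixes at depth one, and it is $\Sigma^1_1$-complete for every other combination of a prefix and a depth bound.
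\end{abstract}

\section{Introduction}

Many security requirements are hyperproperties~\cite{CS10}: they constrain the set of executions of a system as a whole. A typical requirement is that an observer cannot tell whether a secret input has occurred, because the same outputs also appear in an execution without that input. Often, the secret needs to be protected only until it is declassified. The temporal logic HyperLTL~\cite{CFKMRS14}, which adds trace quantifiers to LTL, expresses this as
\[
\forall\pi\exists\pi'.\ (\G\neg\mathit{secret}_{\pi'})\ \wedge\ \big((\mathit{out}_\pi\leftrightarrow\mathit{out}_{\pi'})\W\mathit{declassify}_\pi\big).
\]
Whether such a policy is consistent with other requirements, and whether two versions of it are equivalent, are instances of the \emph{satisfiability problem}.

Finkbeiner and Hahn~\cite{FH16} classified this problem by quantifier prefix. They proved that it is EXPSPACE-complete for $\exists^*\forall^*$ formulas and undecidable for $\forall\exists$ formulas. Fortin, Kuijer, Totzke, and Zimmermann~\cite{FKTZ25} later showed that the full logic is $\Sigma^1_1$-complete. To decide formulas like the one above, one therefore has to restrict the temporal part as well. Mascle and Zimmermann~\cite{MZ20} restricted the \emph{temporal depth}, i.e., the nesting of temporal operators. At depth one, they proved undecidability for $\forall^2\exists^*$ formulas, and they gave an N2EXPTIME procedure for those $\eae$ formulas that use only $\F$, $\G$, and $\X$. Their classification leaves open the $\eae$ formulas of depth one with \emph{until}, which include our example. Beutner, Carral, Finkbeiner, Hofmann, and Kr\"otzsch~\cite{BCFHK22} found further decidable classes, notably $\forall\exists^*$ formulas with a single eventuality combined with an LTL specification. These classes do not cover the missing case either.

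In this paper, we settle this case and determine its complexity. Satisfiability of $\eae$ formulas of depth one is 2EXPTIME-complete, and it is EXPSPACE-complete if a single existential quantifier follows the universal one. The upper bounds allow any number of $\X$ operators in front of each temporal subformula, and the lower bounds use only $\F$ and $\G$. We thus also obtain the exact complexity of the until-free fragment of~\cite{MZ20}.

The difficulty with until is that it compares positions. With $\F$ and $\G$ alone, it only matters \emph{which} letters occur in a tuple of traces. With until, it matters \emph{in which order} they first occur. A $\forall\exists^*$ formula demands an infinite tree of witnesses, and all the orders chosen in this tree must be realized on one time line, on which every position has only finitely many predecessors. We view the positions as numbered tokens, which are regrouped as we pass from a trace to its witnesses, and ask when a finitely represented tree of regroupings can be carried out.

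Two relatives of this question have been solved. Order constraints over $\N$ can be analyzed through their chains, which gives an $\omega$-regular condition that is exact on ultimately periodic sequences~\cite{DD07,EFK21}. Unordered tokens are the subject of the population games of Bertrand, Dewaskar, Genest, Gimbert, and Godbole~\cite{BDGGG19}. We use ideas from both. In our setting, however, order and movement interact: a token that has left a place may be too small to be allowed to return. We capture this interaction by a new $\omega$-regular condition. To show that the condition is sufficient on trees, where the tokens must be distributed without knowledge of the future branch, we combine positional determinacy with Ramsey's theorem.

No other prefix can be added to the decidable classes. We show that $\forall\forall\exists$ and $\forall\exists\forall$ formulas are $\Sigma^1_1$-hard at depth one, and that $\forall\exists$ formulas are $\Sigma^1_1$-hard at depth two. Table~\ref{tab} shows the resulting classification.

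\begin{table}[t]
\centering
\caption{HyperLTL satisfiability by prefix and temporal depth. Each entry holds for every single prefix in its row and for the row as a whole.}
\label{tab}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\hline
prefix & depth one & depth at most $d$, $d\ge2$\\ \hline
$\exists^*\forall^*$ & in EXPSPACE~\cite{FH16} & in EXPSPACE~\cite{FH16}\\ \hline
$\exists^*\forall\exists$ & EXPSPACE-complete & $\Sigma^1_1$-complete\\ \hline
$\exists^*\forall\exists\exists\exists^*$ & 2EXPTIME-complete & $\Sigma^1_1$-complete\\ \hline
all others & $\Sigma^1_1$-complete & $\Sigma^1_1$-complete\\ \hline
\end{tabular}
\end{table}

\section{HyperLTL}

A \emph{trace} over a finite set $\AP$ of atomic propositions is a word $t=t[0]t[1]\ldots$ in $(2^{\AP})^\omega$. We write ``almost all'' for ``all but finitely many''.

\paragraph{Syntax.}
A HyperLTL formula consists of a \emph{prefix} of quantifiers $\exists\pi$ and $\forall\pi$ over trace variables, followed by a \emph{body}
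\[
\psi\ ::=\ a_\pi\mid\neg\psi\mid\psi\vee\psi\mid\X\psi\mid\psi\U\psi,
\]
where $a\in\AP$ and $\pi$ is bound in the prefix. We abbreviate $\F\psi=\mathit{true}\U\psi$, $\G\psi=\neg\F\neg\psi$, and $\psi\W\psi'=(\psi\U\psi')\vee\G\psi$. The \emph{temporal depth} is the maximal number of nested $\X$ and $\U$ operators. We call a formula \emph{flat} if its body is a Boolean combination of formulas $\X^i\beta$ and $\X^i(\beta\U\beta')$, where $i\ge0$ and $\beta,\beta'$ are propositional. Every formula of depth at most one is flat.

\paragraph{Semantics.}
A body is evaluated on an assignment $\Pi$ of traces to variables and a position $i$. The atom $a_\pi$ holds at $i$ iff $a\in\Pi(\pi)[i]$. The formula $\X\psi$ holds at $i$ iff $\psi$ holds at $i+1$. The formula $\psi\U\psi'$ holds at $i$ iff $\psi'$ holds at some $j\ge i$ and $\psi$ holds at $i,\ldots,j-1$. We write $\Pi\models\psi$ if $\psi$ holds at position $0$. A set $T$ of traces is a \emph{model} of a formula if the formula is true when its quantifiers range over $T$. \emph{HyperLTL-SAT} asks whether a given formula has a nonempty model. This problem is in $\Sigma^1_1$~\cite{FKTZ25}.

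\paragraph{Automata and Games.}
A \emph{Streett condition} is a finite set of pairs of events, called requests and responses. It holds if, for every pair, infinitely many requests imply infinitely many responses. Its negation is a \emph{Rabin condition}. We use three standard results.
\begin{itemize}
\item In a game on a finite graph with such a condition, either the Rabin player has a positional winning strategy or the Streett player has a finite-memory winning strategy~\cite{Z98}.
\item The winner of such a game with $N$ vertices and $k\ge1$ pairs can be computed in time $(Nk)^{O(k)}$~\cite{PP06}.
\item The complement of the language of a nondeterministic B\"uchi automaton with $q$ states is recognized by a deterministic Streett automaton with $O(q)$ pairs, whose states have $O(q\log q)$ bits and whose transitions are computable in polynomial time~\cite{S88}.
\end{itemize}

\section{Schedules of Ordered Tokens}
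\label{sec:tokens}

We first solve the combinatorial problem behind the decision procedure. The natural numbers, which we call \emph{tokens}, are distributed over a list of bags. The bags are repeatedly split and merged, and the list has to remain sorted by least token.

\begin{definition}
A \emph{schedule} of width $n$ is an infinite sequence of operations on a list of at most $n$ \emph{threads}. At time $0$, the list consists of one thread, the \emph{root}. The place of a thread in the list is its \emph{rank}. Each step performs one of the following operations, where $i<j$.
\begin{itemize}
\item $\mathit{split}(i,j)$ inserts a new thread at rank $j$. Its \emph{parent} is the thread at rank $i$.
\item $\mathit{merge}(j,i)$ removes the thread at rank $j$. Its \emph{heir} is the thread at rank $i$.
\item $\mathit{skip}$ leaves the list unchanged.
\end{itemize}
A \emph{realization} gives every thread in the list, at every time, a nonempty \emph{bag} of tokens, such that the least tokens of the bags increase with the rank. A split divides the bag of the parent between the parent and the new thread. A merge adds the bag of the removed thread to the bag of its heir. Bags do not change otherwise.
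\end{definition}

A thread keeps its identity when its rank changes. It is \emph{born} when it is inserted, it is \emph{alive} while it is in the list, and it \emph{dies} when it is removed. A thread that never dies is \emph{permanent}, and all others are \emph{transient}. The root is permanent, there are at most $n$ permanent threads, and a transient thread coexists with only finitely many threads.

We write $x\prec y$, and say that $x$ is \emph{below} $y$, if at some time both threads are alive and $x$ has the smaller rank. The relation $\prec$ is contained in a strict linear order, because we can give each thread at its birth a fresh rational number that fits its place in the list. A \emph{chain} is a sequence $x_1\prec x_2\prec\cdots$ (ascending) or $x_1\succ x_2\succ\cdots$ (descending). Its members are distinct.

The parent and the heir of $x$ are below $x$. In a realization, the least token of a thread therefore never changes. We call it the \emph{leader} of the thread.

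\begin{example}
\label{ex:return}
Consider the schedule
\[
\mathit{split}(1,2)\,\mathit{split}(1,3)\,\big(\mathit{split}(1,3)\,\mathit{split}(2,4)\,\mathit{merge}(4,1)\,\mathit{merge}(3,2)\big)^\omega .
\]
It has three permanent threads $p\prec q\prec r$. In every round, a thread $y$ carries tokens from $p$ to $q$ and a thread $z$ carries tokens from $q$ to $p$, where $q\prec y\prec z\prec r$. The order constraints alone can be met with five numbers, and tokens can travel in both directions. Nevertheless, there is no realization. All leaders are bounded by the leader of $r$, so some token travels infinitely often. The least such token must be in $z$ infinitely often, and each time, $y$ carries a smaller token.
\end{example}

\subsection{Tame Schedules}

The \emph{origin} $o(x)$ of a thread $x$ is $x$ itself if $x$ is permanent, and the origin of its parent otherwise. The \emph{route} of a transient thread $x$ with heir $y$ is the pair $(o(x),o(y))$.

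Let $h$ map the permanent threads to $\{1,\ldots,n\}$. A transient thread with route $(a,b)$ \emph{rises} if $h(a)<h(b)$ and \emph{falls} if $h(a)>h(b)$. An \emph{$h$-witness} is a finite set $F$ of transient threads that contains a rising thread, contains no falling thread, and contains every transient thread that is below a member of $F$.

\begin{definition}
A schedule is \emph{tame} if it satisfies the following conditions.
\begin{description}
\item[(T1)] There is no infinite descending chain.
\item[(T2)] There is no infinite ascending chain whose members are all below one permanent thread.
\item[(T3)] For every permanent thread $p$ and every $h$: if infinitely many threads below $p$ rise or fall, then for every time $s$ there is an $h$-witness whose members are below $p$ and born after $s$.
\end{description}
\end{definition}

The first two conditions correspond to the chain conditions of~\cite{DD07,EFK21}. Example~\ref{ex:return} satisfies both, but it violates (T3) for the thread $r$ and any $h$ with $h(p)>h(q)$.

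\begin{lemma}
\label{lem:necessary}
Every schedule that has a realization is tame.
\end{lemma}

\begin{proof}
Leaders increase strictly along $\prec$, which gives (T1) and (T2).

Suppose that $p$ and $h$ satisfy the premise of (T3). Then some token smaller than the leader of $p$ is the leader of infinitely many threads that rise or fall. Let $j$ be the least such token. Consider the value $h(o(x))$, where $x$ is the thread that currently holds $j$. Apart from the finitely many births of permanent threads, this value changes exactly when a holder of $j$ that rises or falls dies. The value thus changes infinitely often, and so it increases infinitely often. Hence, infinitely many rising threads hold $j$ when they die. Their leaders are at most $j$, and by the choice of $j$, almost all of them have leader $j$.

For a rising thread $x$ with leader $j$, let $F_x$ consist of $x$ and all threads reachable from $x$ by descending chains of transient threads. These chains have at most $j$ steps, and every transient thread coexists with only finitely many threads. Therefore each $F_x$ is finite, and each thread belongs to only finitely many of the sets $F_x$. Only finitely many threads are born by time $s$, or are born before $p$, or have a leader smaller than $j$ and fall. Choose $x$ such that $F_x$ avoids all of them. Then $F_x$ is an $h$-witness. Its members coexist with $p$ and have leaders at most $j$, so they are below $p$. \qed
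\end{proof}

\subsection{Recognizing Tame Schedules}
\label{sec:automaton}

An automaton does not know which threads are permanent, but it can keep track of the oldest ones. The \emph{shape} at a given time consists of the length of the list, the order in which the living threads were born, and the ancestor relation among them, the latter two as relations on ranks. A shape has $O(n^2)$ bits and is determined by the previous shape and the operation.

A step is \emph{$k$-critical} if fewer than $k$ threads are alive before it, or if it removes one of the $k$ oldest living threads. If at least $k$ threads are alive, number the $k$ oldest by age, and let $o_k(x)$ be the number of the nearest ancestor of $x$ among them, where $x$ counts as its own ancestor. This is well defined because the root is an ancestor of every thread. The \emph{$k$-route} of a merge that is not $k$-critical and removes $x$ with heir $y$ is $(o_k(x),o_k(y))$. It is determined by the shape and the operation.

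There are finitely many $k$-critical steps iff there are at least $k$ permanent threads. In that case, after the last such step, the $k$ oldest living threads are the $k$ oldest permanent threads, and
\begin{equation}
\label{eq:origin}
o_k(x)=g_k(o(x))
\end{equation}
for a fixed map $g_k$ from the permanent threads to $\{1,\ldots,k\}$. If there are exactly $k$ permanent threads, $g_k$ is a bijection.

\begin{lemma}
\label{lem:automaton}
The tame schedules of width $n$ are recognized by a deterministic Streett automaton with $n^{O(1)}$ pairs, whose states have $n^{O(1)}$ bits and whose transitions and events are computable in time $n^{O(1)}$.
\end{lemma}

\begin{proof}
We take the product of an automaton that maintains the shape with automata for the three conditions.

\emph{(T1) and (T2).} Every infinite chain has an infinite subchain of transient threads in which each member is alive when the previous member dies. To see this, drop an initial part that contains all permanent members. Then repeatedly pass from the current member $x$ to the last member $y$ that coexists with $x$. The lifetimes of the members after $y$ together form an unbounded interval that is disjoint from the lifetime of $x$. The thread $y$ is alive in both intervals, and hence when $x$ dies. The direction of the chain is preserved because $\prec$ is contained in a linear order.

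A B\"uchi automaton with $O(n^2)$ states guesses such a chain. It follows the rank of the current member and, when that member dies, takes an accepting transition to a lower thread for (T1), or to a higher thread for (T2). For (T2), it also follows a thread that must never die and must stay above the chain. We complement this automaton using~\cite{S88}.

\emph{(T3).} Suppose first that there are exactly $k$ permanent threads and that the last $k$-critical step has passed. We identify the permanent threads with $1,\ldots,k$, so that routes and $k$-routes coincide. For given $p$ and $h$, a nondeterministic automaton on finite words with $O(n)$ states can find an $h$-witness below $p$. The closure condition of a witness says that its living members always form an initial segment of the list of living transient threads. The automaton stores the length $c$ of this segment, initially $0$, and a flag. A new thread at place $\ell$ among the transient threads must join the witness if $\ell\le c$, may join if $\ell=c+1$, and does not join otherwise. The automaton blocks if a joining thread is not below $p$ or if a dying member falls. It sets the flag if a dying member rises, and it accepts when $c=0$ and the flag is set. Started at time $s$, it accepts some finite word read from there iff there is an $h$-witness whose members are below $p$ and born after $s$.

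For all $k\le n$ and $p,a,b\le k$ with $a\ne b$, we use a deterministic monitor with one Streett pair. It cycles through all $h\colon\{1,\ldots,k\}\to\{1,\ldots,n\}$ with $h(a)\ne h(b)$. For each $h$, it runs the subset construction of the above automaton until that accepts. It issues a response whenever it completes a cycle. At every $k$-critical step, it restarts and also issues a response. It issues a request whenever, since the previous request, it has seen both a $(k+1)$-critical step and a merge with $k$-route $(a,b)$ of a thread below the $p$-th oldest thread.

With fewer than $k$ permanent threads, there are infinitely many responses. With more than $k$, there are finitely many requests. With exactly $k$, the pair says: if infinitely many threads below $p$ have route $(a,b)$, then for every $h$ with $h(a)\ne h(b)$ there are arbitrarily late $h$-witnesses below $p$. The conjunction of the pairs is therefore (T3). There are at most $n^4$ monitors, each with $O(n\log n)$ bits. \qed
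\end{proof}

\subsection{Realizing Tame Schedules}

A \emph{schedule graph} is a finite directed multigraph with an initial vertex and without dead ends, whose edges are labeled with operations, such that every infinite path spells a schedule of width $n$. Paths always start in the initial vertex. The graph is \emph{tame} if all these schedules are tame. A \emph{realization of the graph} assigns a list of bags to every finite path, such that the lists along each infinite path form a realization. The bags thus may not depend on how the path continues.

We will realize every tame graph. We first cut the graph down to parts for which finitely many tokens suffice.

\begin{definition}
Let $d\in\N$. A thread of a schedule $\sigma$ is \emph{kept} if it is born by time $d$ or is inserted below a living kept thread. The \emph{truncation} $\sigma|d$ replaces the splits that create, and the merges that remove, all other threads by $\mathit{skip}$.
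\end{definition}

The living kept threads always form an initial segment of the list. Hence, parents and heirs of kept threads are kept, and $\sigma|d$ is a schedule whose threads are the kept threads, with the same ranks and routes. For a schedule graph $\mathcal G$, we obtain a schedule graph $\mathcal G|d$ by adding to the vertices the time, counted up to $d$, and the length of the kept segment, and by relabeling the edges. Its paths correspond to those of $\mathcal G$ and spell their truncations.

Before we place tokens, we decide roughly how large each leader will be. A route $(a,b)$ \emph{leaves} a set $S$ if $a\in S$ and $b\notin S$, and it \emph{enters} $S$ if $a\notin S$ and $b\in S$. We use the same words for a thread with this route.

\begin{definition}
A \emph{leveling} of a schedule assigns to every thread a \emph{level} from a finite set $\{0,\ldots,N\}$, such that the root has level $0$ and levels increase strictly along $\prec$. It is \emph{balanced} if the following holds for every $j$ and every set $S$ of permanent threads: if infinitely many threads of level at most $j$ leave $S$, then infinitely many threads of level at most $j$ enter $S$.
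\end{definition}

\begin{lemma}
\label{lem:offline}
If $\sigma$ is tame and $\sigma|d$ is ultimately periodic, then $\sigma|d$ has a balanced leveling.
\end{lemma}

\begin{proof}
Unless stated otherwise, threads in this proof are kept threads. After time $d$, the highest living thread changes only when it dies, and it is then succeeded by a thread below it. By (T1), it is eventually a fixed permanent thread $p^*$. Almost all threads are below $p^*$, so by (T1) and (T2), $\sigma|d$ has no infinite chain.

\emph{Chains have bounded length.} Let $\sigma|d=uv^\omega$. For a thread $x$ born in the periodic part, let $x^{+m}$ be the thread born $m|v|$ steps later. For two such threads, $x\prec y$ implies $x^{+m}\prec y^{+m}$. A sufficiently long chain has more than $|v|$ consecutive members born in the periodic part. Two of them are of the form $x$ and $x^{+m}$ with $m>0$. Shifting the chain between them by $m,2m,\ldots$ periods and concatenating the copies yields an infinite chain, which is impossible.

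\emph{Construction.} For a set $D$ of threads, let $R(D)$ be the directed graph on the permanent threads whose edges are the routes shared by infinitely many members of $D$. Loops count as cycles. We define sets $D_0\subseteq D_1\subseteq\cdots$ that are closed downward under $\prec$. The set $D_0$ contains only the root. Let $M_j$ be the set of threads $x\notin D_j$ such that all threads below $x$ are in $D_j$, and let $R_j=R(D_j\cup M_j)$. A member of $M_j$ is \emph{blocked} if it is transient and its route is an edge of $R_j$ that lies on no cycle of $R_j$. We obtain $D_{j+1}$ by adding to $D_j$ all members of $M_j$ that are not blocked.

Every edge of $R(D_j)$ lies on a cycle of $R(D_j)$. Indeed, if this holds for $j$, then $R(D_{j+1})$ consists of exactly those edges of $R_j$ that lie on cycles of $R_j$.

The sets $D_j\cup M_j$ increase, so there is a $j_0$ such that $R_j$ is the same graph for all $j\ge j_0$. Let $j>j_0$ and $x\in D_{j+1}\setminus D_j$. Then $x\notin M_{j-1}$, since otherwise $x$ would have been added one step earlier. Hence, some thread below $x$ is in $D_j\setminus D_{j-1}$. As chains have bounded length, the construction reaches a fixed point $D=D_N=D_{N+1}$. All members of $M=M_N$ are blocked.

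\emph{The set $D$ contains all threads.} Suppose not. By (T1), $M$ is nonempty. The route of a blocked thread is an edge of $R_N$ but not of $R(D)$, so $M$ is infinite. Some member of $M$ is therefore below $p^*$, and so $p^*\notin D$. Let $p$ be the lowest permanent thread outside $D$. Every member of $M$ born after $p$ is below $p$, because it coexists with $p$ and cannot be above a thread outside $D$.

Choose $h$ constant on each strongly connected component of $R_N$ and strictly decreasing along the edges between components, and extend it arbitrarily to the remaining permanent threads of $\sigma$. All members of $M$ fall, and only finitely many members of $D$ rise. By (T3), $\sigma$ has an $h$-witness $F$ whose members are below $p$ and born after all rising members of $D$. The members of $F$ are kept, since $p$ is kept. As $F$ contains a rising thread, $F\setminus D$ is nonempty. Let $y$ be a $\prec$-minimal element of $F\setminus D$. Since $y$ does not fall, $y\notin M$, so there is a thread $z\prec y$ outside $D$. By minimality, $z\notin F$, and so $z$ is permanent. But $z\prec y\prec p$ then gives $z\prec p$, contradicting the choice of $p$.

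Give each thread $x$ the level $\min\{j\mid x\in D_j\}$. This is a leveling. It is balanced, because a cycle of $R(D_j)$ that leaves a set also enters it. \qed
\end{proof}

These levels depend on the entire schedule. The next lemma removes the dependence on the future.

\begin{lemma}
\label{lem:online}
Let $\mathcal G$ be tame and $d\in\N$. There is a finite-state machine that reads a path of $\mathcal G|d$ and assigns a level to each thread at its birth, such that the result on every infinite path is a balanced leveling.
\end{lemma}

\begin{proof}
Let $\mathcal G'$ be $\mathcal G|d$ with the current shape added to the vertices. For $N\in\N$, we consider a game between two players, Builder and Spoiler. A position consists of a vertex of $\mathcal G'$ and levels $0=\lambda_1<\cdots<\lambda_\ell\le N$ for the $\ell$ living threads. Spoiler chooses an outgoing edge. If it is a split, Builder chooses a level for the new thread that keeps the levels strictly increasing, and she loses if there is none. She wins an infinite play iff the leveling is balanced.

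By~(\ref{eq:origin}), the leveling is unbalanced iff there are $k\le n$, $j\le N$, and $S\subseteq\{1,\ldots,k\}$ such that
\begin{itemize}
\item only finitely many steps are $k$-critical or remove a thread of level at most $j$ with a $k$-route that enters $S$, and
\item infinitely many steps remove a thread of level at most $j$ with a $k$-route that leaves $S$.
\end{itemize}
For one direction, let $k$ be the number of permanent threads. For the other, consider the set $g_k^{-1}(S)$. Spoiler thus has a Rabin objective on a finite graph. It suffices to show that Builder wins for some $N$, since a finite-memory winning strategy is the desired machine.

Let $f$ select an outgoing edge at every vertex of $\mathcal G'$. The path that follows $f$ is ultimately periodic, so it has a balanced leveling by Lemma~\ref{lem:offline}. There are finitely many $f$, so we can fix $m\ge n$ such that each of these paths has a balanced leveling with levels at most $m$.

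Suppose that Spoiler wins the game for $N$, and fix a positional winning strategy. At a vertex with $\ell$ living threads, the strategy colors each $(\ell-1)$-element subset $\{\lambda_2,\ldots,\lambda_\ell\}$ of $\{1,\ldots,N\}$ with an outgoing edge. The number of these colorings, their arities, and their numbers of colors do not depend on $N$. If $N$ is large enough, Ramsey's theorem, applied once for each vertex, gives a set $I\subseteq\{1,\ldots,N\}$ of size $m$ on which each coloring is constant. As long as Builder uses levels from $I$, Spoiler therefore follows a fixed selection $f$. Builder takes the balanced leveling of the path that follows $f$ and renames the levels $1,\ldots,m$, in order, to the elements of $I$. Playing these levels defeats Spoiler's strategy, a contradiction. \qed
\end{proof}

We now replace levels by tokens. Splitting the tokens evenly, and pumping a path on which they run out, is an idea of Bertrand et al.~\cite{BDGGG19}.

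\begin{lemma}
\label{lem:finite}
If $\mathcal G$ is tame, then every $\mathcal G|d$ has a realization with finitely many tokens.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the product of $\mathcal G|d$ with the machine of Lemma~\ref{lem:online}, where the vertices also record the levels of the living threads. Let $N$ bound the levels, and let $K$ be $2^n$ times the number of vertices of $\mathcal H$. For each $j\le N$, we use $3^{K+1}$ tokens of \emph{class} $j$, where tokens of smaller classes are smaller. All tokens start in the root. When a thread of level $i$ is created, it receives half of its parent's tokens of class $j$, rounded down, for every $j\ge i$, and no other tokens.

Parents and heirs have smaller levels, so tokens of class $j$ occur only in threads of level at most $j$. We claim that every such thread holds at least two of them throughout its life. The class of the least token of a thread is then its level, and we have a realization.

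Fix $j$, call a thread \emph{low} if its level is at most $j$, and count only tokens of class $j$. In a given step, a thread $y$ \emph{feeds} itself if it survives, the new thread if it is the parent, and its heir if it dies.

\emph{Pumping.} Suppose that on some path the claim first fails at time $t$, for a thread $x$. Let $U_t=\{x\}$. For $s<t$, let $U_s$ be the set of low threads alive at time $s$ that feed a member of $U_{s+1}$. The step from $s$ to $s+1$ is a \emph{leak} if a thread $y\in U_s$ creates a low thread $z$ and exactly one of $y,z$ is in $U_{s+1}$. In every other step, $U_s$ and $U_{s+1}$ hold the same number of tokens. In a leak, $U_{s+1}$ retains at least a third of them, because $y$ holds at least two. The set $U_0$ consists of the root, and $U_t$ holds at most one token, so there are at least $K+1$ leaks. Two of them start in the same vertex of $\mathcal H$ with the same set of ranks in $U_s$.

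Repeating the segment between these two times gives an infinite path of $\mathcal H$, with sets $U_s$ of living low threads, that has infinitely many leaks and satisfies
\begin{equation}
\label{eq:closed}
\text{every low thread that feeds a member of $U_{s+1}$ is in $U_s$.}
\end{equation}
We show that this is impossible, because the leveling of this path is balanced.

Call a thread \emph{inside} if it is in $U_s$ at all times $s$ of its life. By~(\ref{eq:closed}), a member of $U_s$ has been in these sets since its birth. Let $S$ be the set of permanent threads that are inside. The other permanent threads are in only finitely many $U_s$.

\emph{(a) Almost all threads that belong to some $U_s$ have their origin in $S$.} Let $x$ be a transient thread in some $U_s$ with $o(x)\notin S$. By~(\ref{eq:closed}), the line of descent from $o(x)$ to $x$ starts with a split at a time $s'$ with $o(x)\in U_{s'}$. There are finitely many such splits. Each of them starts only finitely many lines of transient threads, since a transient thread has finitely many children and levels increase from parent to child.

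\emph{(b) For every $i\le j$, almost all threads of level at most $i$ with origin in $S$ are inside.} We use induction on $i$. Only the root has level $0$, so let $i>0$. The exceptions to (b) for $i-1$ are transient, so they are the heirs of only finitely many threads. Consider the transient threads of level at most $i$ whose route ends in $S$. Their heirs have level at most $i-1$ and origin in $S$, so almost all of these threads have an heir that is inside. By~(\ref{eq:closed}), almost all of them are inside themselves, and by (a), almost all have their origin in $S$. Thus, only finitely many threads of level at most $i$ enter $S$. By balance, only finitely many leave $S$. Hence, almost all threads of level at most $i$ with origin in $S$ have a route that ends in $S$, and we have just seen that almost all of these are inside.

Now consider the leaks, each with its parent $y\in U_s$ and its new thread $z$. A transient thread takes part in only finitely many leaks, and so does a permanent thread outside $S$. By (a), in almost all leaks, $z$ is transient and $o(z)=o(y)\in S$. By (b), in almost all leaks, both $y$ and $z$ are inside. This contradicts the definition of a leak. \qed
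\end{proof}

\begin{theorem}
\label{thm:tokens}
A schedule graph has a realization iff it is tame. In that case, it has a realization in which all bags are infinite.
\end{theorem}

\begin{proof}
One direction is Lemma~\ref{lem:necessary}. Let $\mathcal G$ be tame. By Lemma~\ref{lem:finite}, we can realize $\mathcal G|0,\mathcal G|1,\ldots$ on consecutive finite blocks of $\N$. Give each thread the union of its bags in the truncations that keep it. These bags change as the operations require, and they depend only on the finite path. They are infinite, because every thread is kept for almost all $d$. Let $x\prec y$ be alive, and let $d$ be minimal such that $y$ is kept. The least token of $y$ is in block $d$. The thread $x$ is also kept for $d$, so it has a smaller token in that block. \qed
\end{proof}

\section{The {\boldmath$\eae$} Fragment}

We now translate satisfiability into a game over schedules. Fix a flat formula
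\[
\varphi=\exists\rho_1\ldots\exists\rho_m\,\forall\pi\,\exists\pi_1\ldots\exists\pi_k.\ \psi,
\]
where we assume $k\ge1$ by adding an unused variable. Let $V$ be its set of variables, and let $r$ be the largest $i$ for which $\X^i$ occurs in $\psi$. As in~\cite{FH16}, we zip the traces of an assignment into a single word.

\begin{definition}
Let $E=\{0,\ldots,r\}\times(2^{\AP})^V$. The first component of a letter is its \emph{clock}. The \emph{zip} of an assignment $\Pi$ is the word over $E$ whose $i$-th letter has the clock $\min(i,r)$ and the components $\Pi(v)[i]$ for $v\in V$. The \emph{profile} of a finite or infinite word is the list of its distinct letters in the order of their first occurrence.
\end{definition}

\begin{lemma}
\label{lem:profile}
Whether $\Pi\models\psi$ depends only on the profile of the zip of $\Pi$, and can be computed from this profile in polynomial time.
\end{lemma}

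\begin{proof}
Let $i\le r$. The formula $\X^i\beta$ holds iff the first letter with clock $i$ satisfies $\beta$. The formula $\X^i(\beta\U\beta')$ holds iff some letter with clock at least $i$ satisfies $\neg\beta\vee\beta'$ and the first such letter satisfies $\beta'$. \qed
\end{proof}

A repetition-free list over $E$ is the profile of a zip iff its clocks are $0,1,\ldots,r-1$ followed by one or more $r$'s. We call it \emph{admissible} if, in addition, the corresponding assignments satisfy $\psi$. For $v\in V$ and $e\in E$, let $\view_v(e)$ be the tuple that consists of the clock of $e$, its components for $\rho_1,\ldots,\rho_m$, and its component for $v$. We apply $\view_v$ to words letter by letter. An admissible $\tau'$ is a \emph{$v$-successor} of $\tau$ if $\view_\pi(\tau')$ and $\view_v(\tau)$ have the same profile.

\begin{definition}
In the \emph{profile game}, Builder first chooses an admissible $\tau_0$. In round $i\ge0$, Spoiler chooses a variable $v\in\{\pi_1,\ldots,\pi_k\}$, and Builder answers with a $v$-successor $\tau_{i+1}$ of $\tau_i$. In round $0$, Spoiler may also choose one of $\rho_1,\ldots,\rho_m$. Builder loses if she cannot move. She wins an infinite play iff its schedule, defined next, is tame.
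\end{definition}

The schedule has width $n=|E|$. At the start of round $i$, the living threads correspond, in order, to the letters of $\tau_i$. The threads for $\tau_0$ are obtained by splitting the root. A round with the choice $v$ contributes the following operations.
\begin{enumerate}
\item Every thread that is not the lowest with its value of $\view_v$ is merged into the lowest such thread. The remaining threads correspond, in order, to the letters of the common profile of $\view_v(\tau_i)$ and $\view_\pi(\tau_{i+1})$.
\item The thread for a letter $a$ of this profile now stands for the first letter $e$ of $\tau_{i+1}$ with $\view_\pi(e)=a$. For each other letter $e$ of $\tau_{i+1}$, from left to right, a new thread is split off from the thread for $\view_\pi(e)$ and inserted according to the order of $\tau_{i+1}$.
\item The round ends with a $\mathit{skip}$.
\end{enumerate}

By Lemma~\ref{lem:automaton}, the profile game is equivalent to a Streett game with $2^{n^{O(1)}}$ vertices and $n^{O(1)}$ pairs.

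\begin{lemma}
\label{lem:game}
The formula $\varphi$ is satisfiable iff Builder wins the profile game.
\end{lemma}

\begin{proof}
Let $T$ be a nonempty model, and fix witnesses for $\rho_1,\ldots,\rho_m$. Builder maintains an assignment $\Pi_i\models\psi$ into $T$ with these witnesses and plays the profile of its zip. When Spoiler chooses $v$, she sets $\Pi_{i+1}(\pi)=\Pi_i(v)$ and takes witnesses for $\pi_1,\ldots,\pi_k$ from $T$. The new profile is a $v$-successor. At the start of each round, give the thread of a letter the set of positions at which the letter occurs in the zip. The merges collect the positions with equal views, and each split hands the new thread the positions of its letter. At all times, the least token of a thread is the first occurrence of the letter it stands for. The schedule thus has a realization, and it is tame by Lemma~\ref{lem:necessary}.

Conversely, if Builder wins, she wins with finite memory. The plays that follow such a strategy are the paths of a tame schedule graph. By Theorem~\ref{thm:tokens}, this graph has a realization with infinite bags, and we may assume that the root starts with all of $\N$. For a finite play $\alpha$ that follows the strategy and ends with a profile $\tau$, let $w_\alpha[i]$ be the letter of $\tau$ whose thread holds the token $i$. The word $w_\alpha\in E^\omega$ has the profile $\tau$. If $\alpha'$ extends $\alpha$ by one round with the choice $v$, then the operations of this round ensure that
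\begin{equation}
\label{eq:view}
\view_\pi(w_{\alpha'})=\view_v(w_\alpha).
\end{equation}
In particular, all words $w_\alpha$ agree on the clocks and on the components for $\rho_1,\ldots,\rho_m$.

For each $c<r$, choose a token $i_c$ with clock $c$. Let $i_r<i_{r+1}<\cdots$ be all tokens with clock $r$. The word $w_\alpha[i_0]w_\alpha[i_1]\ldots$ has the same profile as $w_\alpha$ and is the zip of an assignment $\Pi_\alpha$. By Lemma~\ref{lem:profile}, $\Pi_\alpha\models\psi$. Let $T$ be the set of all traces $\Pi_\alpha(\pi)$. By~(\ref{eq:view}), $T$ contains all traces $\Pi_\alpha(\pi_j)$ and, because of round $0$, the traces $\Pi_\alpha(\rho_j)$, which do not depend on $\alpha$. Hence, $T$ is a model of $\varphi$. \qed
\end{proof}

For the lower bounds, we store the addresses of tape cells in the letters of a trace, as in~\cite{FH16}, and let each trace describe one configuration.

\begin{lemma}
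\label{lem:hard}
For formulas of depth one that use only $\F$ and $\G$, HyperLTL-SAT is EXPSPACE-hard for the prefix $\forall\exists$ and 2EXPTIME-hard for the prefix $\forall\exists\exists$.
\end{lemma}

\begin{proof}
Alternating exponential space equals 2EXPTIME~\cite{CKS81}. Consider an alternating Turing machine that, on the given input, halts on all branches and uses $2^\ell$ cells, where $\ell$ is polynomial in the input length. It has two, possibly equal, transitions $\delta_1,\delta_2$ for every non-halting state $q$ and symbol $\gamma$. Moving off the tape counts as rejection.

We may assume that all computations from \emph{all} configurations on these cells are finite. To achieve this, add a second track with a counter, in a base large enough to count the configurations of the original machine. After every simulated step, the machine marks the current cell, sweeps left to an end marker, increments the counter, and sweeps back to the marked cell. From an arbitrary configuration, every sweep ends or leaves the tape, and every completed increment increases the number on the second track, wherever it starts.

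Each letter of a trace encodes in binary a state $\mathsf q$, a head position $\mathsf h$, an address $\mathsf a$, and a symbol $\mathsf s$. We let every bit pattern denote a value. For a transition $\delta$ that enters $q'$, writes $\gamma'$, and moves by $\Delta\in\{-1,1\}$, define
\begin{align*}
\mathit{read}_{q,\gamma}={}&\G(\mathsf q_\pi=q)\wedge\F(\mathsf a_\pi=\mathsf h_\pi)\wedge\G(\mathsf a_\pi=\mathsf h_\pi\to\mathsf s_\pi=\gamma),\\
\mathit{step}_\delta(\pi')={}&\G\big(\mathsf q_{\pi'}=q'\wedge\mathsf h_{\pi'}=\mathsf h_\pi+\Delta\wedge\mathsf a_{\pi'}=\mathsf a_\pi\\
&\quad\wedge(\mathsf a_\pi=\mathsf h_\pi\to\mathsf s_{\pi'}=\gamma')\wedge(\mathsf a_\pi\ne\mathsf h_\pi\to\mathsf s_{\pi'}=\mathsf s_\pi)\big),
\end{align*}
where the addition does not wrap around. Let $\mathit{next}_{q,\gamma}$ be $\mathit{step}_{\delta_1}(\pi_1)\vee\mathit{step}_{\delta_2}(\pi_1)$ if $q$ is existential, and $\mathit{step}_{\delta_1}(\pi_1)\wedge\mathit{step}_{\delta_2}(\pi_2)$ if $q$ is universal. Let $\mathit{init}(\pi_1)$ say that, globally on $\pi_1$, $\mathsf q$ and $\mathsf h$ have their initial values and $\mathsf s$ is the initial content of cell $\mathsf a$. The following formula, in which $b$ ranges over the bits of $\mathsf h$ and $q$ over the non-halting states, has polynomial size:
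\begin{align*}
\forall\pi\exists\pi_1\exists\pi_2.\ &\bigwedge\nolimits_b(\G b_\pi\vee\G\neg b_\pi)\\
{}\wedge{}&\Big(\big(\G(\mathsf q_\pi=q_{\mathit{acc}})\wedge\mathit{init}(\pi_1)\big)\vee\bigvee\nolimits_{q,\gamma}(\mathit{read}_{q,\gamma}\wedge\mathit{next}_{q,\gamma})\Big).
\end{align*}

Suppose that the machine accepts. For every configuration from which it accepts, take the trace that lists the cells of this configuration cyclically. These traces form a model.

Conversely, let $T$ be a nonempty model. A trace \emph{matches} a configuration $C$ if it has the state and head position of $C$, and if every address that occurs in the trace occurs at least once together with its symbol in $C$. Every trace in $T$ matches some configuration. If $t$ matches $C$ and satisfies $\mathit{read}_{q,\gamma}$, then $C$ has state $q$ and scans $\gamma$, and a trace related to $t$ by $\mathit{step}_\delta$ matches the $\delta$-successor of $C$. By induction on the height of the computation tree of $C$, if a trace of $T$ matches $C$, then the machine accepts from $C$ and $T$ contains a trace with state $q_{\mathit{acc}}$. So $T$ contains a trace that satisfies $\mathit{init}$. This trace matches the initial configuration, and the machine accepts.

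For a deterministic machine, we treat all states as existential and omit $\pi_2$. \qed
\end{proof}

\begin{theorem}
\label{thm:main}
HyperLTL-SAT is 2EXPTIME-complete for flat $\eae$ formulas and EXPSPACE-complete for flat $\exists^*\forall\exists$ formulas. The same holds for formulas of temporal depth one.
\end{theorem}

\begin{proof}
Hardness is Lemma~\ref{lem:hard}. For membership, we decide the profile game and apply Lemma~\ref{lem:game}. The width $n=|E|$ is exponential in a polynomial in $|\varphi|$. The Streett game can be constructed and solved in time $2^{n^{O(1)}}$, which gives the first bound.

If $k=1$, Spoiler has no choice after round $0$. We guess $\tau_0$ and check, for each of his $m+1$ first moves, that the remaining graph has an infinite path that satisfies the Streett condition. If there is such a path, there is an ultimately periodic one. We guess it step by step, storing only the current vertex, the first vertex of the loop, and the requests and responses seen on the loop. This takes nondeterministic space $n^{O(1)}$, and Savitch's theorem gives the second bound. \qed
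\end{proof}

The theorem also allows us to compare formulas that both contain a quantifier alternation, such as variants of the policy from the introduction.

\begin{corollary}
Over nonempty sets of traces, it is decidable in 2EXPTIME whether a flat $\eae$ formula implies a flat $\forall^*\exists\forall^*$ formula. Implication and equivalence of flat $\forall\exists$ formulas are EXPSPACE-complete.
\end{corollary}

\begin{proof}
We check $\varphi_1\wedge\neg\varphi_2$ for satisfiability. Both conjuncts have an $\eae$ prefix, and so has their conjunction, because they can share the universal variable. For two $\forall\exists$ formulas, the resulting prefix is $\exists\forall\exists$. For hardness, let the body of $\varphi_2$ be $\mathit{false}$. \qed
\end{proof}

\section{The Full Logic}

It remains to show that a second universal quantifier, or a second level of nesting, makes the problem as hard as for the full logic. Like Fortin et al.~\cite{FKTZ25}, we reduce from the \emph{recurring tiling problem} and represent each line of the tiling by a trace. The point of our encodings is to need only the shortest possible prefixes.

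An instance consists of a finite set $\Theta$ of tiles, horizontal and vertical compatibility relations $C_{\mathrm h},C_{\mathrm v}\subseteq\Theta^2$, and a tile $\theta^0$. The question is whether there is a map $f\colon\N^2\to\Theta$ with $(f(i,j),f(i+1,j))\in C_{\mathrm h}$ and $(f(i,j),f(i,j+1))\in C_{\mathrm v}$ for all $i,j$, and with $f(0,j)=\theta^0$ for infinitely many $j$. This problem is $\Sigma^1_1$-complete~\cite{H85}.

\begin{lemma}
\label{lem:undec}
HyperLTL-SAT is $\Sigma^1_1$-hard for $\forall\exists$ formulas of depth two, for $\forall\forall\exists$ formulas of depth one, and for $\forall\exists\forall$ formulas of depth one.
\end{lemma}

\begin{proof}
The atomic propositions are the tiles and four markers $m,x,y,z$. For a marker $a$, let $a(t)$ be its first position on the trace $t$. If both markers occur, the formula
\[
[a_\pi<b_{\pi'}]\ =\ \neg b_{\pi'}\U(a_\pi\wedge\neg b_{\pi'})
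\]
compares their first positions. We write $[a_\pi=b_{\pi'}]$ for the formula saying that neither position is smaller. Let $\mathit{one}_\pi$ say that exactly one tile holds, and let
\[
\chi=\G\mathit{one}_\pi\wedge\G\Big(\bigvee_{(\theta,\theta')\in C_{\mathrm v}}\theta_\pi\wedge\theta'_{\pi'}\Big)\wedge\F m_\pi\wedge\big(\theta^0_\pi\vee[m_{\pi'}<m_\pi]\big).
\]
Suppose that all consecutive pairs of a sequence $t_0,t_1,\ldots$ satisfy $\chi$. Then the traces are vertically compatible at every position. Infinitely many of them start with $\theta^0$, since $m(t_j)$ cannot decrease forever. Conversely, a solution $f$ yields such a sequence: $t_j$ carries the tiles $f(0,j),f(1,j),\ldots$, and $m(t_j)$ is the least $i$ with $f(0,j+i)=\theta^0$.

\emph{Depth two.} By these observations, the formula
\[
\forall\pi\exists\pi'.\ \chi\wedge\G\bigvee_{(\theta,\theta')\in C_{\mathrm h}}(\theta_\pi\wedge\X\theta'_\pi)
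\]
is satisfiable iff the instance has a solution.

\emph{Depth one.} We let the markers $x$ and $y$ of each trace designate two adjacent columns. Define
\begin{align*}
\psi_1={}&\chi\wedge\F x_\pi\wedge\F y_\pi\wedge\F z_\pi\wedge[x_\pi<y_\pi]\wedge[z_\pi<z_{\pi'}]\\
&\wedge(x_\pi\to[z_\pi<x_{\pi'}])\wedge(\neg x_\pi\to[y_{\pi'}=x_\pi]),\\
\psi_2={}&\neg\big([x_\pi<x_{\pi''}]\wedge[x_{\pi''}<y_\pi]\big)\\
&\wedge\bigvee_{(\theta,\theta')\in C_{\mathrm h}}\big(\neg x_\pi\U(x_\pi\wedge\theta_{\pi''})\big)\wedge\big(\neg y_\pi\U(y_\pi\wedge\theta'_{\pi''})\big).
\end{align*}
The variable $\pi''$ does not occur in $\psi_1$, and $\pi'$ does not occur in $\psi_2$. The formulas $\forall\pi\forall\pi''\exists\pi'.\,\psi_1\wedge\psi_2$ and $\forall\pi\exists\pi'\forall\pi''.\,\psi_1\wedge\psi_2$ are therefore equivalent.

Given a solution, take the traces $t_j$ from above and set $z(t_j)=j$ and $y(t_j)=x(t_j)+1$. Let $x(t_0)=0$, and let $x(t_{j+1})$ be $j+1$ if $x(t_j)=0$ and $x(t_j)-1$ otherwise. These traces form a model.

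Conversely, a nonempty model contains a sequence $t_0,t_1,\ldots$ whose consecutive pairs satisfy $\psi_1$. If $x(t_j)>0$, then $x(t_{j+1})<y(t_{j+1})=x(t_j)$. Hence, $x(t_j)=0$ for infinitely many $j$, and for these $j$ we have $x(t_{j+1})>z(t_j)\ge j$. The values $x(t_j)$ thus form an infinite set $0=c_0<c_1<\cdots$. Given $i$, choose $j$ with $x(t_j)=c_{i+1}$. Then $y(t_{j+1})=c_{i+1}$ and $x(t_{j+1})\le c_i$, and the first conjunct of $\psi_2$ forces $x(t_{j+1})=c_i$. By the second conjunct, the tiles of every trace at $c_i$ and $c_{i+1}$ are horizontally compatible. We obtain a solution by letting $f(i,j)$ be the tile of $t_j$ at position $c_i$. \qed
\end{proof}

\begin{theorem}
Let $Q$ be a nonempty quantifier prefix and $d\ge1$. HyperLTL-SAT for formulas with prefix $Q$ and temporal depth at most $d$ is decidable if $Q$ is of the form $\exists^*\forall^*$, or if $d=1$ and $Q$ is of the form $\eae$. In all other cases, it is $\Sigma^1_1$-complete.
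\end{theorem}

\begin{proof}
The decidable cases follow from~\cite{FH16} and Theorem~\ref{thm:main}. A prefix that is not of the form $\exists^*\forall^*$ has $\forall\exists$ as a subsequence. If it is not of the form $\eae$ either, it has a second universal quantifier, and hence $\forall\forall\exists$ or $\forall\exists\forall$ as a subsequence. Quantifiers over unused variables do not affect satisfiability, so Lemma~\ref{lem:undec} gives hardness. Membership in $\Sigma^1_1$ holds for the full logic~\cite{FKTZ25}. \qed
\end{proof}

\section{Conclusion}

We have determined, for every quantifier prefix and every positive bound on the temporal depth, whether HyperLTL satisfiability is decidable. Besides $\exists^*\forall^*$, there is exactly one maximal decidable class, the $\eae$ formulas of depth one. It is 2EXPTIME-complete both with and without until. All cases outside these two classes are $\Sigma^1_1$-complete.

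Our models may contain infinitely many traces, and these need not be ultimately periodic. A natural next question is whether one can decide if a flat $\eae$ formula has a model generated by a finite-state system. Another is whether the fragment can be combined with restricted trace properties of larger depth, in the spirit of~\cite{BCFHK22}. The depth-two formula in Lemma~\ref{lem:undec} shows that arbitrary invariants over consecutive positions are already too strong.

\end{document}
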